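\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Stable cylinders and Faber--Krahn minimizers]{Stable cylinders and Delaunay-type minimizers for the first eigenvalue of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the domains of $\R^n\times\mathbb{S}^1$ that minimize the first Dirichlet eigenvalue for their volume. When $n$ is large, we prove that a straight cylinder is a global minimizer if and only if it is a stable extremal domain. We then show that, for all volumes slightly below the stability threshold, the minimum is attained by the Delaunay-type extremal domains of Sicbaldi. We also prove that minimizers other than balls and cylinders occur for every $n\geq4$.
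\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold, and write $\lambda_1(\Omega)$ for the first Dirichlet eigenvalue of the Laplacian on an open set $\Omega\subset M$. The \emph{Faber--Krahn profile} of $M$ is
\[
FK(m)=\inf\{\lambda_1(\Omega):\Omega\subset M\text{ open},\ \vol(\Omega)=m\},
\]
and a set attaining the infimum is a \emph{Faber--Krahn minimizer}. In the simply connected space forms, symmetrization shows that the minimizers are geodesic balls. That argument needs a nested family of isoperimetric regions, which is already missing in the flat manifold
\[
M_L=\R^n\times(\R/L\Z).
\]

A smooth minimizer is an \emph{extremal domain}, that is, a critical point of $\lambda_1$ for deformations that keep the volume fixed. Equivalently, its first eigenfunction has constant normal derivative along the boundary. The obvious extremal domains of $M_L$ are the balls and the \emph{straight cylinders} $C_\rho=B_\rho\times(\R/L\Z)$.

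Sicbaldi \cite{Si} discovered that there are others. In the form given by Schlenk and Sicbaldi \cite{SS}, the result provides a number $T_*=T_*(n)$ and a curve $s\mapsto(v_s,T_s)$, with $v_0=0$ and $T_0=T_*$, such that
\begin{equation}\label{branch}
\Omega_s=\left\{(x,t):|x|<1+s\cos\frac{2\pi t}{T_s}+s\,v_s\Big(\frac{2\pi t}{T_s}\Big)\right\}
\end{equation}
is an extremal domain of $M_{T_s}$ for all small $s$. These domains are the spectral counterparts of the Delaunay unduloids.

Lamboley and Sicbaldi \cite{LS} developed the existence and regularity theory of Faber--Krahn minimizers. They point out in their introduction that it is not known whether the extremal domains constructed in the literature are minimizers. For $M_L$ this raises two questions. Which straight cylinders are minimizers? Is any of the domains \eqref{branch} a minimizer?

The closest earlier result is due to Buttazzo and Velichkov \cite[Example 5.4]{BV}. For the equivalent problem in a planar strip with Neumann walls, they proved that half-disks are optimal for small area and rectangles for large area, with a gap between the two ranges. The local stability of cylinders for related energies was studied in \cite{AIP}. For the perimeter, Pedrosa and Ritor\'e \cite{PR} proved that the isoperimetric regions of $M_L$ are balls or cylinders when $n\leq7$, and that unduloids appear when $n\geq9$.

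Our starting point is the work of Cavalcante and Nunes \cite{CN}. They expressed the second variation of $\lambda_1$ at an extremal domain as a Robin quadratic form, and used its Jacobi functions to classify the stable extremal domains of $\mathbb{S}^2$. Their criterion shows that $C_\rho\subset M_L$ is stable exactly when $L\leq T_*\rho$ (Proposition \ref{cylinder}). We prove that in high dimensions this necessary condition for minimality is also sufficient.

\begin{theorem}\label{main}
There is $n_0$ such that, for every $n\geq n_0$, a straight cylinder $C_\rho\subset M_L$ is a Faber--Krahn minimizer if and only if it is stable, that is, if and only if $L\leq T_*\rho$. In this case it is the only minimizer of its volume, up to translations and null sets.
\end{theorem}

Let $m_*$ be the volume of the thinnest stable cylinder of $M_L$. Theorem \ref{main} includes the borderline volume $m_*$, and this allows us to answer the second question.

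\begin{theorem}\label{delaunay}
Let $n\geq n_0$ and $L>0$. For every $m<m_*$ close enough to $m_*$ there is $s\neq0$ such that the domain $\Omega_s$ of \eqref{branch}, dilated so as to have period $L$, is a Faber--Krahn minimizer of volume $m$ in $M_L$. Moreover, $s\to0$ as $m\to m_*$.
\end{theorem}

In particular, these Delaunay-type domains are stable. A weaker conclusion holds from an explicit dimension on.

\begin{theorem}\label{four}
Let $n\geq4$ and $L>0$. For every $m<m_*$ close enough to $m_*$, minimizers of volume $m$ exist in $M_L$, and none of them is a ball or a straight cylinder.
\end{theorem}

Thus, for $4\leq n\leq7$, the Faber--Krahn problem has solutions of a type that never occurs in the isoperimetric problem.

The \emph{spectral drop problem} of \cite{BV} in the slab $\R^n\times(0,\ell)$ asks to minimize the first eigenvalue with Neumann condition on the walls and Dirichlet condition on the rest of the boundary. Even reflection turns it into the problem in $M_{2\ell}$ for functions that are even in $t$. The cylinders and the domains \eqref{branch} are even, and an even minimizer always exists (Lemma \ref{exist}). We therefore obtain the following.

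\begin{corollary}
Let $n\geq n_0$. The drop $B_\rho\times(0,\ell)$ is optimal for its volume if and only if $2\ell\leq T_*\rho$. For each slightly smaller volume, half a period of a dilate of some $\Omega_s$, $s\neq0$, is optimal.
\end{corollary}

Some restriction on the dimension is needed in Theorem \ref{main}. When $n=1$, the strip of width $\pi$ is stable for $L\leq2\pi$, but the disk of the same area does better as soon as $L>j_0^2\approx5.78$, where $j_\nu$ denotes the first positive zero of the Bessel function $J_\nu$. Our proof does not give a value for $n_0$, and we do not decide whether Theorem \ref{four} fails for $n=2,3$.

We end with a word on the method. Applying the Faber--Krahn inequality to each slice $\R^n\times\{t\}$ leads, as $n\to\infty$, to the logarithmic Sobolev inequality on the circle \cite{We,EY}. This passage from high-dimensional products to logarithmic Sobolev inequalities is a familiar one, and here it locates the threshold only asymptotically. To reach the exact threshold, we project each slice onto the Jacobi function of the borderline cylinder. The projection loses nothing at second order, and the remaining one-dimensional inequality is decided at fourth order by the classical estimate of the action of a periodic orbit. A similar fourth-order effect for Sobolev inequalities was found by Frank \cite{Fr}. The proof of Theorem \ref{four} follows the comparison argument of \cite{PR}.

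\section{Basic definitions and stability of straight cylinders}

Throughout, $n\geq2$, points of $M_L$ are written $(x,t)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. We use the formulation
\begin{equation}\label{var}
FK(m)=\inf\left\{\int_{M_L}|\nabla u|^2:u\in H^1(M_L),\ \int_{M_L}u^2=1,\ \vol\{u\neq0\}\leq m\right\},
\end{equation}
together with the following result, which does not require $M$ to be compact.

\begin{proposition}[Lamboley and Sicbaldi, {\cite[Theorem 1.2 and Section 3]{LS}}]\label{reg}
If $u\geq0$ attains the infimum in \eqref{var}, then $u$ is continuous, and $\{u>0\}$ is a minimizer of volume $m$ and of finite perimeter. Its boundary is smooth outside a closed set of Hausdorff dimension at most $\dim M_L-5$.
\end{proposition}

Let $u^*$ be obtained by replacing each slice $|u(\cdot,t)|$ by its symmetric decreasing rearrangement in $\R^n$. This operation preserves $\int u^2$ and $\vol\{u\neq0\}$, and it increases neither $\int|\nabla_xu|^2$ nor $\int|\partial_tu|^2$; see \cite{Ka}. We call $u$ \emph{radial} if $u=u^*$. A further rearrangement in the variable $t$ gives a function that is both radial and even in $t$.

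\begin{lemma}\label{exist}
A family of radial functions that is bounded in $H^1(M_L)$, and whose supports have bounded volume, is precompact in $L^2(M_L)$. Consequently, the infimum in \eqref{var} is attained by a radial function that is even in $t$.
\end{lemma}

\begin{proof}
The $H^1$ norm controls $\sup_t\int u(x,t)^2\,dx$. If the support has volume at most $m$, the values of $t$ for which the slice reaches $\{|x|>\rho\}$ form a set of measure at most $m/(\omega_n\rho^n)$. Hence $\int_{|x|>\rho}u^2\leq C\rho^{-n}$, and Rellich's theorem gives the compactness. The second claim follows by lower semicontinuity.
\end{proof}

An extremal domain is \emph{stable} if the second variation of $\lambda_1$ is nonnegative along all volume preserving deformations. Smooth minimizers are stable.

\begin{proposition}[Cavalcante and Nunes, {\cite[Section 3]{CN}}]\label{criterion}
Let $\Omega$ be a smooth compact extremal domain, and let $H$ be the sum of the principal curvatures of $\partial\Omega$, taken positive for balls. Then $\Omega$ is stable if and only if
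\[
Q(v)=\int_\Omega\big(|\nabla v|^2-\lambda_1(\Omega)v^2\big)+\int_{\partial\Omega}Hv^2\geq0
\]
for every smooth $v$ with $\int_{\partial\Omega}v=0$.
\end{proposition}

By scaling, it is enough to study the cylinder of radius
\[
R=j_\nu,\qquad \nu=\frac n2-1,
\]
for which $\lambda_1(C_R)=1$ and $H=h:=(n-1)/R$. Let $U(r)$ be the regular radial solution of $\Delta U+U=0$ in $\R^n$ with $U'(R)=-1$. Its first zero is $R$.

Let $\mu^2$ be the first eigenvalue of $B_R$ with the Robin condition $\partial_rZ+hZ=0$. Then $0<\mu<1$, and the first eigenfunction is
\[
Z(r)=\frac{U(\mu r)}{U(\mu R)}.
\]
We regard $Z$ as defined for all $r\geq0$, and we set $k=\sqrt{1-\mu^2}$.

\begin{proposition}\label{cylinder}
The cylinder $C_R\subset M_L$ is stable if and only if $L\leq2\pi/k$.
\end{proposition}

\begin{proof}
The form $Q$ splits over the Fourier modes in $t$. The constraint $\int_{\partial C_R}v=0$ concerns only the constant mode. On that mode $Q\geq0$, because $B_R$ is a minimizer in $\R^n$ and hence stable.

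On the mode of frequency $\kappa\in(2\pi/L)\Z\setminus\{0\}$ we have $Q(v)\geq(\mu^2+\kappa^2-1)\int v^2$, with equality for $v=Z(|x|)\cos\kappa t$. So $C_R$ is stable exactly when $2\pi/L\geq k$.
\end{proof}

For $L=2\pi/k$, the function $Z(|x|)\cos kt$ is a Jacobi function, that is, it lies in the kernel of $Q$. This is the kernel from which the domains \eqref{branch} bifurcate in \cite{SS}, so $T_*=2\pi/(kR)$.

\section{The Jacobi function in high dimensions}

For radial functions on $\R^n$ we put $w(r)=(r/R)^{n-1}$ and
\[
\langle f,g\rangle=\int_0^\infty fg\,w\,dr,\qquad \|f\|^2=\langle f,f\rangle,\qquad E(f)=\frac2{k^2}\int_0^\infty(f'^2-f^2)\,w\,dr.
\]
We also set
\[
N(r)=\int_0^rZ^2w\,dr,\qquad \beta=k^2N(R).
\]
We use two classical facts about Bessel functions \cite[Chapter XV]{Wa}. First, $j_\nu/\nu\to1$ as $\nu\to\infty$. Second, for $\nu>1/2$, consecutive zeros of $J_\nu$ are more than $\pi$ apart. From here until the end of Section \ref{secmain}, all limits are taken as $n\to\infty$.

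\begin{lemma}\label{asym}
We have $R/n\to1/2$, $h\to2$, $k^2R\to2$ and $\beta\to1$. As functions of $\eta=r-R$,
\[
U\to-\eta e^{-\eta},\qquad Z\to(1-\eta)e^{-\eta},\qquad w\to e^{2\eta},\qquad \frac{N}{N(R)}\to1
\]
in $C^\infty_{\rm loc}(\R)$.
\end{lemma}

\begin{proof}
The limits of $R/n$, $h$ and $w$ follow from $j_\nu/\nu\to1$. The equation $U''+\frac{n-1}rU'+U=0$ converges to $U''+2U'+U=0$ on bounded $\eta$-intervals, and this gives the limit of $U$.

Write $\mu R=R-d$. The Robin condition is
\[
\Big(1-\frac dR\Big)\frac{U'(R-d)}{U(R-d)}+h=0.
\]
The left-hand side converges to $1-1/d$, locally uniformly in $d>0$. So the equation has a root $d\to1$. The corresponding function is positive on $[0,R]$, and is therefore the first eigenfunction. Hence $k^2R=2d-d^2/R\to2$. The limit of $Z$ follows from its equation and from $Z(R)=1$, $Z'(R)=-h$.

Finally, we integrate the identity
\[
\big(rw(Z'^2+\mu^2Z^2)+(n-2)wZZ'\big)'=2\mu^2wZ^2
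\]
and obtain $N(R)=R/2+h/(2\mu^2)$. Thus $\beta\to1$ and $N(R)\to\infty$. Since $N'=wZ^2$ is bounded in $C^\infty_{\rm loc}$, we get $N/N(R)\to1$.
\end{proof}

We will measure the size of a ball $B_r$ by the variable
\[
\zeta=\gamma\Big(\frac{r^n}{R^n}-1\Big),\qquad\text{where }\gamma=\frac{2\beta R}n\to1.
\]
Note that $\zeta\to e^{2\eta}-1$ in $C^\infty_{\rm loc}$. Let $J=[-\frac12,\frac12]$ and $V=w(Z'U-ZU')$. For $\zeta\in J$ define
\[
K(\zeta)=\frac{N(r)}{N(R)},\qquad W(\zeta)=\frac{2\beta\,U(r)}{Z(r)V(r)-\beta K(\zeta)U(r)}.
\]
The next lemma is the main use of the Jacobi function.

\begin{lemma}\label{projection}
For large $n$ the following hold.
\begin{itemize}
\item[(i)] $K\to1$ and $W\to-\log(1+\zeta)$ in $C^\infty(J)$.
\item[(ii)] $K(0)=1$, $W(0)=0$, $W'(0)=-1$ and $W''(0)=1$.
\item[(iii)] If $\zeta=\zeta(r)\in J$ and $f\in H_0^1(B_r)$ is radially symmetric, then
\[
E(f)\geq W(\zeta)\,\frac{\langle f,Z\rangle^2}{N(R)}.
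\]
\end{itemize}
\end{lemma}

The point of (ii) is that these identities are exact for each $n$.

\begin{proof}
By Lemma \ref{asym}, $V\to1$ and the denominator of $W$ tends to $e^{-\eta}$. Hence $W\to-2\eta$, which is (i).

We have $V'=k^2wZU$ and $V(R)=1$, so $V=1+O(\eta^2)$. Also $U=-\eta+\frac h2\eta^2+O(\eta^3)$. The Robin condition gives $Z=1-h\eta+O(\eta^2)$. Therefore
\[
W=-2\beta\eta-\beta h\eta^2+2\beta^2\eta^2+O(\eta^3),\qquad \zeta=2\beta\eta+\beta h\eta^2+O(\eta^3).
\]
It follows that $W=-\zeta+\frac12\zeta^2+O(\zeta^3)$, which proves (ii).

For $r=R$, statement (iii) says that $E\geq0$, and this is true. Let $r\neq R$, and let $A=-\Delta-1$ act on radial functions in $H^1_0(B_r)$. Since $r-R<\pi$, the second eigenvalue of $A$ is positive. The first is positive if $r<R$ and negative if $r>R$.

The function
\[
\varphi=\frac1{k^2}\Big(\frac{Z(r)}{U(r)}\,U-Z\Big)
\]
vanishes on $\partial B_r$ and satisfies $A\varphi=Z$. We extend it by zero. Using $V'=k^2wZU$ we find
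\[
g:=\langle\varphi,Z\rangle=\frac{Z(r)V(r)-\beta K(\zeta)U(r)}{k^4U(r)}.
\]
In particular, $g<0$ when $r>R$.

Write $f=g^{-1}\langle f,Z\rangle\varphi+f_0$. Then $\langle f_0,Z\rangle=0$, so $f_0$ and $\varphi$ are orthogonal for the form $E$, and
\[
E(f)=\frac{2\langle f,Z\rangle^2}{k^2g}+E(f_0).
\]
We claim that $E(f_0)\geq0$. This is clear if $r<R$. If $r>R$, it holds because $E(\varphi)<0$ and $E$ has index one. Since $2/(k^2g)=W(\zeta)/N(R)$, (iii) follows.
\end{proof}

We also need to know that almost optimal slices are almost parallel to $Z$.

\begin{lemma}\label{overlap}
Suppose that $r-R\to0$, and that $f\in H_0^1(B_r)$ is radially symmetric and nonnegative, with $\|f\|\to1$ and $E(f)\to0$. Then $\langle f,Z\rangle/\sqrt{N(R)}\to1$.
\end{lemma}

\begin{proof}
Let $\lambda=R^2/r^2$ be the first eigenvalue of $B_r$, and let $\phi>0$ be its eigenfunction with $\|\phi\|=1$. We have $(\lambda-1)/k^2\to0$. The gap between the first two radial eigenvalues is at least $2\pi R/r^2$, and $2\pi R/(r^2k^2)\to\pi$. So $E(f)\to0$ forces $\|f-\phi\|\to0$.

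The identities of Green and Rellich give
\[
(\lambda-\mu^2)\langle\phi,Z\rangle=w(r)|\phi'(r)|Z(r),\qquad w(r)\phi'(r)^2=\frac{2\lambda}r.
\]
Since $(\lambda-\mu^2)/k^2\to1$, we obtain
\[
\frac{\langle\phi,Z\rangle^2}{N(R)}=\frac{2+o(1)}{Rk^2\beta}\to1.
\]
As $\langle\phi,Z\rangle>0$ and $N(r)/N(R)\to1$, the lemma follows.
\end{proof}

\section{A one-dimensional inequality}

For $a$ close to $1$ and $e$ close to $0$, define
\[
G(a)=\max_{\zeta\in J}\big(-a^2W(\zeta)-\zeta\big),\qquad \Theta(a,e)=\min_{\zeta\in J}\frac{e+a^2W(\zeta)+\zeta}{K(\zeta)}.
\]
Since $K>0$, the function $\Theta(a,e)$ has the sign of $e-G(a)$.

\begin{lemma}\label{action}
There is $\delta>0$ such that the following holds for all large $n$. The function $G$ is strictly convex on $[1-\delta,1+\delta]$, with $G(1)=G'(1)=0$. If $1-\delta\leq a_-<1<a_+\leq1+\delta$ and $G(a_-)=G(a_+)=e$, then
\[
4\sqrt2\int_{a_-}^{a_+}\sqrt{\Theta(a,e)}\,da>2\pi e.
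\]
\end{lemma}

\begin{proof}
The function $\zeta\mapsto\zeta-a^2\log(1+\zeta)$ is strictly convex, with minimum at $\zeta=a^2-1$. By Lemma \ref{projection}(i) and the implicit function theorem, on a fixed neighborhood of $(a,e)=(1,0)$ both extrema above are attained at unique interior points, and
\[
G\to G_\infty(a)=a^2\log a^2-a^2+1,\qquad \Theta\to e-G_\infty(a)
\]
in $C^\infty$.

By Lemma \ref{projection}(ii), both extrema are attained at $\zeta=0$ when $(a,e)=(1,0)$. The maximizer $\zeta(a)$ solves $a^2W'(\zeta)=-1$, so $\zeta'(1)=2$. Since $G'(a)=-2aW(\zeta(a))$, we get
\[
G(1)=G'(1)=0,\qquad G''(1)=4,\qquad \partial_e\Theta(1,0)=\frac1{K(0)}=1
\]
for every large $n$. In particular, we can write
\[
\Theta(a,e)=(e-G(a))\,\Phi(a,e),\qquad \Phi(1,0)=1,\qquad \Phi\to1\text{ in }C^\infty.
\]

The function $y=\operatorname{sign}(a-1)\sqrt{G(a)}$ is a smooth coordinate near $a=1$. Its inverse $a(y)$ satisfies $a'(0)=1/\sqrt2$, and it converges in $C^\infty$ near $0$ to the corresponding function $a_\infty(y)$ for $G_\infty$. With $e=\tau^2$ and $y=\tau z$ we obtain
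\[
\int_{a_-}^{a_+}\sqrt\Theta\,da=e\,I(\tau),\qquad I(\tau)=\int_{-1}^1\sqrt{1-z^2}\,\sqrt{\Phi(a(\tau z),\tau^2)}\;a'(\tau z)\,dz.
\]
The function $I$ is even, $I(0)=\pi/(2\sqrt2)$, and $I\to I_\infty$ in $C^2$ near $0$.

It remains to compute $I_\infty$. From $G_\infty(1+\alpha)=2\alpha^2+\frac23\alpha^3-\frac16\alpha^4+O(\alpha^5)$ we find
\[
a_\infty(y)=1+\frac y{\sqrt2}-\frac{y^2}{12}+\frac{y^3}{18\sqrt2}+O(y^4),\qquad I_\infty(\tau)=\frac\pi{2\sqrt2}\Big(1+\frac{\tau^2}{24}+O(\tau^4)\Big).
\]
Hence $I''>0$ on a fixed neighborhood of $0$ for all large $n$. As $I'(0)=0$, we conclude that $I(\tau)>I(0)$ for $\tau\neq0$ in this neighborhood. This is the desired inequality, once $\delta$ is chosen small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We will use the logarithmic Sobolev inequality on the circle \cite{We,EY}. It states that, if $b\in H^1(\R/2\pi\Z)$ and $\fint b^2=1$, then
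\begin{equation}\label{lsi}
\Ent(b^2):=\fint b^2\log b^2\leq2\fint b'^2.
\end{equation}
Equality holds only for constants; see Appendix \ref{appendix}. The theorem follows from the next statement.

\begin{proposition}\label{rigid}
Let $n$ be large and $L=2\pi/k$. Let $u\in H^1(M_L)$ be radial, with
\[
\vol\{u>0\}\leq\vol(C_R)\qquad\text{and}\qquad\int|\nabla u|^2\leq\int u^2.
\]
Then $u$ does not depend on $t$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $u=u_n$ along a sequence $n\to\infty$. We use the variable $s=kt\in\R/2\pi\Z$, and write $u(s)$ for the slice at $s$. For almost every $s$ we have $u(s)\in H^1_0(B_{r(s)})$, where $B_{r(s)}$ is the positivity set of the slice. Put
\[
b(s)=\|u(s)\|,\qquad \xi(s)=n\log\frac{r(s)}R,
\]
and normalize $u$ so that $\fint b^2=1$. The hypotheses become
\begin{equation}\label{hyp}
\fint e^\xi\leq1,\qquad \fint\big(2\|u_s\|^2+E(u(s))\big)\,ds\leq0.
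\end{equation}
Since $\lambda_1(B_r)=e^{-2\xi/n}\geq1-2\xi/n$, we have
\begin{equation}\label{crude}
X:=E(u(s))+\sigma\xi b^2\geq0,\qquad\text{where }\sigma=\frac4{nk^2}\to1.
\end{equation}
On empty slices we set $e^\xi=\xi b^2=0$.

\smallskip
\emph{Step 1. The slices are uniformly close to a multiple of $Z$.} Let
\[
D=e^\xi-b^2-b^2(\xi-\log b^2),
\]
which is nonnegative. Substituting in \eqref{hyp} we get
\begin{equation}\label{step1}
2\fint\|u_s\|^2+\fint X+\sigma\fint D\leq\sigma\Ent(b^2).
\end{equation}
Now $|b'|\leq\|u_s\|$, and
\[
\Ent(b^2)\leq2\log\max b\leq2\log\Big(1+2\pi\Big(\fint b'^2\Big)^{1/2}\Big).
\]
So $b$ is bounded in $H^1$. By \eqref{step1}, any weak limit gives equality in \eqref{lsi}, and is therefore equal to $1$. Thus $b\to1$ uniformly, and the three terms on the left of \eqref{step1} tend to zero.

Choose $s_n$ with $X(s_n)\to0$ and $D(s_n)\to0$. Then $\xi(s_n)\to0$, so $r(s_n)-R\to0$ and $E(u(s_n))\to0$. Let $\widetilde Z$ be equal to $Z$ on the ball with $\zeta=1/2$ and zero outside it, and define
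\[
a(s)=\frac{\langle u(s),\widetilde Z\rangle}{\sqrt{N(R)}}.
\]
Lemma \ref{overlap} gives $a(s_n)\to1$. Since $\|\widetilde Z\|^2/N(R)=K(1/2)\to1$ and $\fint\|u_s\|^2\to0$, it follows that $a\to1$ uniformly.

\smallskip
\emph{Step 2. Choice of normalization.} By the intermediate value theorem, there is a constant $c$ between $1/\max a$ and $1/\min a$ such that $G(c\min a)=G(c\max a)$. We replace $u$ by $cu$. This preserves \eqref{hyp} and \eqref{crude}, and we still have $a\to1$ and $b\to1$ uniformly.

The range of $a$ is now an interval $[a_-,a_+]$ containing $1$, with
\[
G(a_-)=G(a_+)=e,\qquad e\to0.
\]
In particular, $\Theta(a(s),e)$ is nonnegative and tends to zero uniformly.

\smallskip
\emph{Step 3. A pointwise inequality.} Let $\zeta(s)=\gamma(e^{\xi(s)}-1)$, so that $\fint\zeta\leq0$. We claim that, for large $n$ and almost every $s$,
\begin{equation}\label{pointwise}
2\|u_s\|^2+E(u(s))+\zeta(s)+e\geq2\sqrt{2\Theta(a(s),e)}\;|a'(s)|.
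\end{equation}

Suppose first that $\zeta(s)\in J$. Since $u_s$ vanishes almost everywhere on $\{u=0\}$, the Cauchy--Schwarz inequality gives $a'^2\leq K(\zeta)\|u_s\|^2$. By Lemma \ref{projection}(iii), the left-hand side of \eqref{pointwise} is at least
\[
\frac{2a'^2}{K(\zeta)}+a^2W(\zeta)+\zeta+e\geq\frac{2a'^2}{K(\zeta)}+K(\zeta)\,\Theta(a,e)\geq2\sqrt{2\Theta(a,e)}\,|a'|.
\]

Suppose now that $\zeta(s)\notin J$. By \eqref{crude},
\[
E(u(s))+\zeta\geq\zeta-\sigma b^2\log(1+\zeta/\gamma).
\]
The right-hand side is a convex function of $\zeta$ that vanishes at $0$. At $\zeta=\pm1/2$ it converges to $\zeta-\log(1+\zeta)$, which exceeds $1/20$. Hence
\begin{equation}\label{bad}
E(u(s))+\zeta(s)\geq\frac1{20}.
\end{equation}
Moreover, $a'^2\leq K(1/2)\|u_s\|^2\leq2\|u_s\|^2$. So the left-hand side of \eqref{pointwise} is at least $a'^2+1/20\geq2|a'|/\sqrt{20}$. This proves the claim, because $2\Theta\leq1/20$ for large $n$.

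\smallskip
\emph{Step 4. Conclusion.} The periodic function $a$ crosses the interval $[a_-,a_+]$ at least twice. Integrating \eqref{pointwise}, and using \eqref{hyp} and $\fint\zeta\leq0$, we obtain
\[
2\pi e\geq4\sqrt2\int_{a_-}^{a_+}\sqrt{\Theta(a,e)}\,da.
\]
By Lemma \ref{action}, this forces $e=0$, that is, $a\equiv1$.

It follows that $E(u(s))+\zeta(s)\geq0$ almost everywhere. Indeed, if $\zeta(s)\in J$ this is a consequence of Lemma \ref{projection}(iii) and $G(1)=0$, and otherwise it is \eqref{bad}. Then \eqref{hyp} gives $u_s=0$, a contradiction.
\end{proof}

We can now prove Theorem \ref{main}. A cylinder that is a minimizer is stable. For the converse, we may assume by scaling that the cylinder is $C_R$, and then $L\leq2\pi/k$ by Proposition \ref{cylinder}. Let $u\in H^1(M_L)$ be a nonzero function with $\vol\{u\neq0\}\leq\vol(C_R)$ and
\begin{equation}\label{compete}
\int|\nabla u|^2\leq\int u^2.
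\end{equation}
Stretching the variable $t$ until the period is $2\pi/k$ preserves both conditions, so we may assume that $L=2\pi/k$.

By Proposition \ref{rigid}, $u^*$ does not depend on $t$. Its slices are then supported in $B_R$, and therefore
\[
\int|\nabla_xu|^2\geq\int|\nabla_xu^*|^2\geq\int(u^*)^2=\int u^2.
\]
Comparing with \eqref{compete}, we see that $\partial_tu=0$ and that $u$ gives equality in the Faber--Krahn inequality of $\R^n$. Hence $u$ is a multiple of the first eigenfunction of a translate of $C_R$. This proves both the minimality and the uniqueness.

\section{Proof of Theorem \ref{delaunay}}

We fix $n\geq n_0$. By scaling we may take $L=2\pi/k$, so that $m_*=\vol(C_R)$. For $m<m_*$, let $u_m$ be a minimizer of \eqref{var} that is radial and even in $t$, and let $\Omega^m=\{u_m>0\}$. Each slice of $\Omega^m$ is a ball, whose radius we denote by $\rho_m(t)$. We will show that $\rho_m\to R$ in $C^{2,\alpha}$ as $m\to m_*$.

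Comparison with cylinders gives $\limsup FK(m)\leq1$. By Lemma \ref{exist} and Theorem \ref{main}, $u_m$ converges in $L^2$, and weakly in $H^1$, to the normalized first eigenfunction $u_*$ of $C_R$. The Dirichlet integrals converge, so the convergence is strong in $H^1$. In particular, the slices converge in $L^2(\R^n)$ uniformly in $t$, and
\begin{equation}\label{lower}
\liminf_{m\to m_*}\,\inf_t\rho_m(t)\geq R.
\end{equation}

Thus $\partial\Omega^m$ does not meet the axis $\{x=0\}$ when $m$ is close to $m_*$. Its singular set is invariant under $O(n)$, so it would have dimension at least $n-1$ if it were nonempty. By Proposition \ref{reg}, $\partial\Omega^m$ is smooth.

The domain $\Omega^m$ is also bounded. Otherwise, every circle $\{x\}\times\R/L\Z$ with $|x|$ large would meet both $\Omega^m$ and its complement, and the perimeter would be infinite.

Hence $\Omega^m$ is an extremal domain, and $|\nabla u_m|$ equals a constant $c_m$ on its boundary. The Rellich--Pohozaev identity for the vector field $x\cdot\nabla_x$ gives
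\[
n\,m\,c_m^2=2\int|\nabla_xu_m|^2.
\]
So $c_m$ converges to $c_*>0$, the boundary value of $|\nabla u_*|$.

The function $z=(|\nabla u_m|-c_m)_+$, extended by zero, satisfies $\Delta z\geq-FK(m)(z+c_m)$ and is bounded in $L^2$. It is therefore uniformly bounded. It follows that the functions $u_m$ are uniformly Lipschitz, and that $u_m\to u_*$ uniformly.

Next, we claim that $\bar\rho_m:=\max_t\rho_m(t)$ tends to $R$. Suppose that $\bar\rho_m\geq R+2\delta$ along a sequence, for some $\delta>0$. On the shell $\{\bar\rho_m-\delta\leq|x|\leq\bar\rho_m\}$ we have $u_m\leq\varepsilon_m$ and $-\Delta u_m\leq2\varepsilon_m$, where $\varepsilon_m\to0$. Let $\psi$ be the radial solution of $-\Delta\psi=2\varepsilon_m$ in the shell, equal to $\varepsilon_m$ on the inner boundary and to $0$ on the outer one. Then $u_m\leq\psi$. At a point of $\partial\Omega^m$ with $|x|=\bar\rho_m$ we get $c_m\leq|\psi'(\bar\rho_m)|\leq C(n,\delta)\,\varepsilon_m$, which is impossible. This proves the claim.

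By the claim, \eqref{lower} and the uniform convergence, the free boundaries are as flat as we wish in balls of a small fixed radius centered on $\partial C_R$. De Silva's theorem \cite{DS}, which states that sufficiently flat one-phase free boundaries with a small right-hand side are $C^{1,\alpha}$ graphs with uniform bounds, now applies. The higher regularity theory of \cite{KN} gives uniform bounds on all derivatives. Hence $\rho_m\to R$ in $C^{2,\alpha}$.

Finally, we dilate $\Omega^m$ so that its profile has mean value $1$. We obtain an extremal domain with even profile $1+v$ and period $T$, where $v$ has mean zero and $(v,T)\to(0,T_*)$ in $C^{2,\alpha}\times\R$. Moreover, $v\neq0$, because the cylinder of volume $m<m_*$ is unstable.

The curve \eqref{branch} is obtained in \cite{SS} from the Crandall--Rabinowitz theorem \cite{CR}, applied in the space of even $C^{2,\alpha}$ functions of mean zero. That theorem also asserts that every solution $(v,T)$ near $(0,T_*)$ with $v\neq0$ lies on the curve. Therefore $\Omega^m$ is a dilate of some $\Omega_s$, with $s\neq0$ and $s\to0$ as $m\to m_*$.

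\section{Proof of Theorem \ref{four}}

Minimizers exist by Lemma \ref{exist} and Proposition \ref{reg}. We scale so that the cylinder of volume $m$ is $C_R$. The volumes slightly below $m_*$ then correspond to the lengths $L$ slightly above $2\pi/k$. For these, $C_R$ is unstable, so it is not a minimizer and $FK(m)<1$.

Let $R'=j_{\nu+1/2}$ be the radius of the ball of $\R^{n+1}$ whose first eigenvalue is $1$. A ball of volume $m$ in $M_L$ has radius less than $R'$, and hence is not a minimizer, whenever $L<2R'$ or $\omega_nR^nL<\omega_{n+1}R'^{\,n+1}$. It is therefore enough to prove that
\begin{equation}\label{goal}
k^2>\frac{\pi^2}{R'^2}\qquad\text{or}\qquad\frac{2\pi}k<\frac{\omega_{n+1}R'^{\,n+1}}{\omega_nR^n}.
\end{equation}

The function $y(r)=-rU'(r)/U(r)=rJ_{\nu+1}(r)/J_\nu(r)$ increases from $0$ to $\infty$ on $(0,R)$, and it satisfies
\[
ry'=(y-\nu)^2+r^2-\nu^2.
\]
The Robin condition reads $y(\mu R)=2\nu+1$. With $p=\sqrt{R^2-\nu^2}$ we obtain
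\[
\log\frac1\mu\geq\int_{2\nu+1}^\infty\frac{dy}{(y-\nu)^2+p^2}=\frac1p\arctan\frac p{\nu+1}=:\theta,
\]
and so $k^2\geq1-e^{-2\theta}$.

Since $\arctan q\geq q/\sqrt{1+q^2}$ and $R>\nu$, we have $\theta\geq1/(R+1)$. Hence $k^2\geq2/(R+3)$. If $n\geq10$, then $R\geq j_4>7.58$, so $2R'^2>2R^2>\pi^2(R+3)$, and the first inequality in \eqref{goal} holds.

For $5\leq n\leq9$, the same inequality follows from the tabulated zeros of the Bessel functions:
\[
\begin{array}{c|ccccc}
n&5&6&7&8&9\\\hline
R&4.4934&5.1356&5.7635&6.3802&6.9879\\
R'&5.1356&5.7635&6.3802&6.9879&7.5883\\
1-e^{-2\theta}>&0.387&0.346&0.313&0.287&0.264\\
\pi^2/R'^2<&0.375&0.298&0.243&0.203&0.172
\end{array}
\]

Finally, let $n=4$, so that $R=3.8317\ldots$ and $R'=4.4934\ldots$. We have $J_1(2.75)<0.427$ and $J_2(2.75)>0.473$. Thus $y(2.75)>3$, and $\mu R<2.75$. This gives $2\pi/k<9.03$, whereas
\[
\frac{\omega_5R'^{\,5}}{\omega_4R^4}=\frac{16}{15}\,\frac{R'^{\,5}}{R^4}>9.06.
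\]
The second inequality in \eqref{goal} holds, and the proof is complete.

\appendix
\section{The case of equality in \eqref{lsi}}\label{appendix}

For completeness we recall the standard argument. Suppose that $b\geq0$ gives equality in \eqref{lsi}. Its Euler--Lagrange equation is $b''+b\log b=0$.

If $b$ vanished at some point, then $b'$ would vanish there too, and conservation of energy would give $b'^2=b^2(\frac12-\log b)$. Since $\int_0db/(b\sqrt{|\log b|})$ diverges, this would force $b\equiv0$. Hence $b>0$, and $P=\log b$ solves $P''+P'^2+P=0$.

We differentiate this equation, multiply it by $e^PP'$ and integrate. Using $\int e^PP'^2P''=-\frac13\int e^PP'^4$, we get
\[
\int e^PP'^2=\int e^P\Big(P''^2+\frac13P'^4\Big).
\]
On the other hand, Wirtinger's inequality $\int f'^2\leq\int f''^2$ for $f=e^{P/2}$ gives
\[
\int e^PP'^2\leq\int e^P\Big(P''^2-\frac1{12}P'^4\Big).
\]
Therefore $P'=0$, and $b$ is constant.

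\end{document}
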